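\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ESD}{\operatorname{ESD}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the one-rank characterization]{Radial Marchenko--Pastur laws:\\ a short proof of the one-rank characterization}
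\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\|x_p\|^2/p$ has a limiting law $\nu$ and that the sample size is
proportional to $p$. Xie proved that the radial quadratic-form condition is
equivalent to convergence of all projected covariance spectra of one proportional
rank to the radial Marchenko--Pastur law of $\nu$. We give a short, self-contained
proof of this theorem, for every $\nu$ and with no added hypothesis.
The converse comes from one inequality for i.i.d.\ columns with an arbitrary law:
once each column $v$ is discounted by $1+s\|v\|^2$, the Cauchy--Binet formula
bounds the expected determinant by an explicit constant. Heavy tails are handled by
a bounded logarithmic test and a scalar estimate. The proof needs no concavity in
the column law, angular symmetrization, Gaussian reference model, or
singular-value bound.
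\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}\label{sec:intro}

Let $X_1,\dots,X_N$ be an i.i.d.\ sample from the law of $x_p\in\R^p$, where
$p/N\to c\in(0,\infty)$ and the radius $R_p=\|x_p\|^2/p$ converges in law to $\nu$.
The radial quadratic-form condition (RQC) asks that
\[
 \frac{\|P_px_p\|^2}{p}-R_p\frac{\rank P_p}{p}\longrightarrow0
 \quad\text{in probability}
\]
along all deterministic sequences of orthogonal projections. Under RQC, the
empirical spectral distribution (ESD) of the sample covariance tends to a weighted,
or radial, Marchenko--Pastur (MP) law $\mu_{c,\nu}$. After the sample is projected
to dimension $\lfloor\alpha p\rfloor$, the limit is $\mu_{c\alpha,\nu}$.

\subsection{The converse}

The principal result of Xie \cite[Theorem~2.3]{Xie} is that these projected limits,
for a single $\alpha\in(0,1)$, imply RQC. It assumes neither moments nor isotropy.
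The proof in \cite{Xie} shows that the expected log-determinant is concave in the
law of the columns, and uses this to compare a projected sample with a spherical
one. Since $\nu$ may lack a logarithmic moment, it also compares column deletion
with spectral trimming in a Gaussian model, through Schur complements and
singular-value estimates. We replace both comparisons by direct calculations.

\subsection{Discounted determinants and heavy tails}

For i.i.d.\ vectors $v_j\in\R^q$ and any $s>0$ we show that
\begin{equation}\label{eq:det}
 \E\,\frac{\det\bigl(I+\sum_{j=1}^Nv_jv_j^\T\bigr)}{\prod_{j=1}^N(1+s\|v_j\|^2)}
 \le e\sqrt N\,e^{q\phi(s)},
 \qquad \phi(s)=s-1-\log s.
\end{equation}
The left side factors over the columns after a Cauchy--Binet expansion, and the
discount makes every term integrable. By Jensen's inequality, \eqref{eq:det} bounds
a spectral logarithm in terms of the lengths of the columns alone. For the right
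choice of $s$, the radial MP law attains this bound to leading order. A projection
with radial MP spectrum therefore cannot lower the mean of a certain concave
function of the radius. Concavity then leaves no room for the projected radius to
differ from $R_p$.

To allow all tails we test the spectrum against a logarithm that saturates at
$\log L$, and delete the columns with $1+s\|v_j\|^2>L$. A deleted column is then
charged the same amount, $\log L$, on both sides of the inequality.

\subsection{Context and organization}

The characterization is Xie's, and it extends the isotropic theorem of Yaskov
\cite{YaskovNS}. Our contribution is the proof, which uses no result of
\cite{Xie}. That paper's further theorems, such as radius identification, are not
treated here.

Section~\ref{sec:statements} contains the statements.
Sections~\ref{sec:quadratic} and~\ref{sec:sufficient} restate RQC in uniform terms
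and prove sufficiency. Section~\ref{sec:rigidity} gives the convexity step, and
Section~\ref{sec:converse} proves \eqref{eq:det} and the converse.
Section~\ref{sec:related} records where the borrowed ideas come from.

\section{Main statements}\label{sec:statements}

\subsection{Setting and notation}

The dimensions $p=p_n\to\infty$ and $N=N_n$ satisfy $c_n=p/N\to c\in(0,\infty)$.
We write $x=x_p$ for the random vector in $\R^p$, and $X_1,\dots,X_N$ for
independent copies of it. With $R_p=\|x\|^2/p$, set
\[
 Q_p(A)=\frac{x^\T Ax}{p}-R_p\frac{\Tr A}{p},\qquad A\in\C^{p\times p}.
\]
Matrix norms are operator norms, and $0\le B\le I$ refers to real symmetric $B$.

\begin{definition}\label{def:RQC}
(RQC) means that $Q_p(P_p)\to0$ in probability whenever $(P_p)$ is a deterministic
sequence of orthogonal projections of $\R^p$.
\end{definition}

Given $\alpha\in(0,1)$, we put
\[
 q=\lfloor\alpha p\rfloor,\qquad d_n=q/N,\qquad d=c\alpha=\lim_nd_n,
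\]
and take $n$ large enough that $1\le q<p$. To an orthogonal projection $P$ of rank
$q$ we attach a $q\times p$ matrix $C_P$ with $C_P^\T C_P=P$ and $C_PC_P^\T=I$.
The projected covariance is
\begin{equation}\label{eq:SP}
 S_P=\sum_{j=1}^Nv_jv_j^\T,\qquad v_j=N^{-1/2}C_PX_j.
\end{equation}
Weak convergence of ESDs in probability is equivalent to convergence in probability
of the integral of each bounded continuous function.

\subsection{The limit law}

Let $\nu$ be a probability measure on $[0,\infty)$ and let $R\sim\nu$. The radial
MP law $\mu=\mu_{d,\nu}$ is the probability measure on $[0,\infty)$ whose Stieltjes
transform $m(z)=\int(\lambda-z)^{-1}\mu(\dd\lambda)$ obeys
\[
 \frac1{m(z)}+z=\E\frac{R}{1+d\,m(z)R},\qquad\operatorname{Im}z>0.
\]
This is the classical law of \cite{MP} and \cite[Theorem~1.1]{SB}. We only need the
equation on the negative axis. Put
\[
 s_t=\int\frac{\mu(\dd\lambda)}{\lambda+t}\in(0,1/t]\quad(t>0),
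 \qquad\psi(u)=\frac u{1+u}.
\]
As $z\to-t$ we have $m(z)\to s_t>0$, and the integrand above is eventually bounded
in modulus by $1/(d\operatorname{Re}m(z))$. Dominated convergence gives
\begin{equation}\label{eq:fixed}
 1-ts_t=\frac1d\,\E\psi(ds_tR).
\end{equation}
As functions of $s_t$, the left side strictly decreases and the right side does not
decrease. Hence \eqref{eq:fixed} has no other nonnegative solution.

\subsection{The one-rank characterization}

\begin{theorem}[Xie \cite{Xie}]\label{thm:main}
Let $\nu$ be any probability measure on $[0,\infty)$, suppose $R_p\Rightarrow\nu$,
and let $\alpha\in(0,1)$. The following two statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(RQC)} holds.
\item $\ESD(S_{P_p})\Rightarrow\mu_{c\alpha,\nu}$ in probability along each
deterministic sequence of orthogonal projections $P_p$ of rank
$\lfloor\alpha p\rfloor$.
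\end{enumerate}
When the variables $R_p^2$ are uniformly integrable, either statement yields
$\sup_{\|A\|\le1}\E|Q_p(A)|^2\to0$, the supremum being over complex matrices.
\end{theorem}

\subsection{The spectral bound}

For $s>0$ and $L\ge1$ define two bounded continuous functions on $[0,\infty)$:
\begin{equation}\label{eq:tests}
 h_L(\lambda)=\log\frac{1+\lambda}{1+\lambda/L},\qquad
 g_L(u)=\log\min\{1+su,\,L\}.
\end{equation}
The function $g_L$ is concave, and
$0\le h_L(\lambda)\le\log\min\{1+\lambda,L\}$. Recall that
$\phi(s)=s-1-\log s\ge0$. The next inequality is the only random-matrix input to
the converse.

\begin{proposition}[moment-free spectral bound]\label{prop:bound}
Let $v_1,\dots,v_N$ be i.i.d.\ vectors in $\R^q$ with any law, and let
$S=\sum_jv_jv_j^\T$. For all $s>0$ and $L\ge1$,
\[
 \E\Tr h_L(S)\le N\,\E g_L(\|v_1\|^2)+q\phi(s)+\log(e\sqrt N).
\]
\end{proposition}

\section{Quadratic forms: a uniform version of the radial condition}
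\label{sec:quadratic}

If $0\le B\le I$, both terms of $Q_p(B)$ lie in $[0,R_p]$, so $|Q_p(B)|\le R_p$.
Both directions of the theorem will pass through the quantity
\[
 \W_p=\sup_{0\le B\le I}\E\frac{Q_p(B)^2}{(1+R_p)^2}\le1.
\]

\begin{lemma}\label{lem:uniform}
Suppose $(R_p)$ is tight. Then \textup{(RQC)} is equivalent to $\W_p\to0$.
Moreover, $\W_p\to0$ implies the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q_p(B_p)\to0$ in probability for all random matrices $0\le B_p\le I$
independent of $x$.
\item If $\{R_p^2\}$ is uniformly integrable, then
$\sup_{\|A\|\le1}\E|Q_p(A)|^2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expectation defining $\W_p$ is continuous and convex in $B$. Every
$0\le B\le I$ is a convex combination of orthogonal projections, since its
eigenvalue vector is a convex combination of vertices of $[0,1]^p$. The supremum is
therefore attained at a projection, and (RQC) gives $\W_p\to0$ by bounded
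convergence.

Now assume $\W_p\to0$. Conditioning on $B_p$ and using Markov's inequality,
\[
 \Pp(|Q_p(B_p)|>\eps)\le\Pp(R_p>K)+(1+K)^2\W_p/\eps^2.
\]
Let $n\to\infty$ and then $K\to\infty$. This proves (a), which includes (RQC).

For (b), let $\|A\|\le1$ and write $(A+A^\T)/2=A_1+iA_2$ with $A_1,A_2$ real
symmetric of norm at most one. Then $B_k=(I+A_k)/2$ satisfies $0\le B_k\le I$.
Since $Q_p(I)=0$, we have $Q_p(A)=2Q_p(B_1)+2iQ_p(B_2)$. Hence
\[
 \E|Q_p(A)|^2\le8(1+K)^2\W_p+8\,\E\bigl[R_p^2\1_{\{R_p>K\}}\bigr],
\]
and the same order of limits applies.
\end{proof}

\section{Sufficiency}\label{sec:sufficient}

This direction is the usual leave-one-out argument. At a negative spectral
parameter all its terms are bounded, so no truncation is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(i)}$\Rightarrow$\textup{(ii)}]
Fix $t>0$ and a sequence $P=P_p$ of rank $q$. In the notation of \eqref{eq:SP}, let
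\[
 G=(S_P+tI)^{-1},\qquad G_j=(S_P-v_jv_j^\T+tI)^{-1},\qquad
 \sigma_n=\frac1q\Tr G.
\]
The Sherman--Morrison formula and $G_j^2\le G_j/t$ give
\begin{equation}\label{eq:SM}
 v_j^\T Gv_j=\psi(v_j^\T G_jv_j),\qquad
 0\le\Tr G_j-\Tr G=\frac{v_j^\T G_j^2v_j}{1+v_j^\T G_jv_j}\le\frac1t.
\end{equation}
The Efron--Stein inequality \cite[Section~3.1]{BLM} states that
$\Var Z\le\sum_j\E(Z-Z_j)^2$ for a square-integrable function $Z$ of independent
variables, whenever $Z_j$ is a function of all of them but the $j$th. With
\eqref{eq:SM} it yields $\Var\sigma_n\le N/(qt)^2\to0$. Taking the expected trace
of $G(S_P+tI)=I$, we also get
\begin{equation}\label{eq:exact}
 1-t\,\E\sigma_n=\frac1{d_n}\,\E\psi(v_1^\T G_1v_1).
\end{equation}

The matrix $B=tC_P^\T G_1C_P$ is independent of $X_1$ and satisfies $0\le B\le I$.
Evaluate $Q_p$ and $R_p$ at $x=X_1$. Lemma~\ref{lem:uniform}(a), \eqref{eq:SM}, the
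variance bound and tightness of $R_p$ show that
\[
 v_1^\T G_1v_1=\frac{c_n}tQ_p(B)+R_p\frac{\Tr G_1}N
 =d_n(\E\sigma_n)R_p+o_{\Pp}(1).
\]
If $\E\sigma_n\to\sigma\in[0,1/t]$ along a subsequence, the right side converges in
law to $d\sigma R$. Since $\psi$ is bounded and continuous, \eqref{eq:exact} becomes
$1-t\sigma=d^{-1}\E\psi(d\sigma R)$, so $\sigma=s_t$ by uniqueness in
\eqref{eq:fixed}. Thus $\sigma_n\to s_t$ in probability, for every $t>0$.

The closed span of the functions $(\lambda+t)^{-1}$ in $C_0[0,\infty)$ contains all
powers $(\lambda+1)^{-k}$, $k\ge1$, by differentiation in $t$. It is therefore the
whole space, by Stone--Weierstrass. So $\ESD(S_P)\to\mu$ vaguely in probability.
The convergence is weak because $\mu$ has mass one.
\end{proof}

\section{Rigidity of projected energies}\label{sec:rigidity}

Fix $s>0$ and $L\ge1$. The largest amount by which a rank-$q$ projection lowers the
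mean of the test $g_L$ is
\[
 \Delta_p(L)=\E g_L(d_nR_p)-\min_{\rank P=q}\E g_L\bigl(\|Px\|^2/N\bigr).
\]
The minimum is attained, by continuity and compactness. The following lemma is the
midpoint argument of \cite[Sections~5 and~7]{Xie}, applied to $g_L$.

\begin{lemma}\label{lem:rigidity}
Let $\beta=q/p$, $b=\min(\beta,1-\beta)$ and $\kappa_n=sbc_n/(1+sd_n)$. Then
\[
 \kappa_n^2\,\W_p\le2\Delta_p(L)+\Pp(1+sd_nR_p>L).
\]
\end{lemma}

\begin{proof}
Take $0\le B\le I$ and set
\[
 B_\pm=\beta I\pm b\Bigl(B-\frac{\Tr B}pI\Bigr).
\]
The eigenvalue vectors of $B_\pm$ lie in the polytope
$\{\lambda\in[0,1]^p:\sum_i\lambda_i=q\}$. A vertex of this polytope has at most one
fractional coordinate, and hence none, as $q$ is an integer. So $B_\pm$ are convex
combinations of rank-$q$ projections. Moreover
\[
 x^\T B_\pm x/N=r\pm u\ge0,\qquad r=d_nR_p,\quad u=bc_nQ_p(B).
\]
Concavity of $g_L$ gives $\E g_L(r\pm u)\ge\E g_L(r)-\Delta_p(L)$. It also shows
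that
\[
 D=g_L(r)-\tfrac12g_L(r+u)-\tfrac12g_L(r-u)
\]
is nonnegative, and we have just seen that $\E D\le\Delta_p(L)$.

Put $w=su/(1+sr)$, so that $|w|<1$. On the event $\{1+sr\le L\}$ we have
$g_L(r)=\log(1+sr)$, while $g_L(r\pm u)\le\log(1+sr\pm su)$ always. On that event,
therefore, $D\ge-\frac12\log(1-w^2)\ge w^2/2$. Consequently
\[
 \E w^2\le2\Delta_p(L)+\Pp(1+sr>L).
\]
Finally $|w|\ge\kappa_n|Q_p(B)|/(1+R_p)$. Take the supremum over $B$.
\end{proof}

\section{The moment-free converse}\label{sec:converse}

\subsection{The expected discounted determinant}

\begin{lemma}\label{lem:det}
Inequality \eqref{eq:det} holds for all i.i.d.\ vectors $v_1,\dots,v_N$ in $\R^q$
and all $s>0$.
\end{lemma}

\begin{proof}
Both of the following expectations have bounded integrands:
\[
 M=\E\frac{v_1v_1^\T}{1+s\|v_1\|^2},\qquad
 a=\E\frac1{1+s\|v_1\|^2}=1-s\Tr M.
\]
Let $V$ be the $q\times N$ matrix with columns $v_j$. Expansion in principal minors
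and the Cauchy--Binet formula give
\[
 \det(I+VV^\T)=\sum_{|\cI|=|\cJ|}(\det V_{\cI\cJ})^2,
\]
where $\cI$ and $\cJ$ are sets of rows and columns, and the empty minor equals one.
Fix such sets, of size $k$. Write $(\det V_{\cI\cJ})^2$ as a double sum over
bijections $\pi,\pi':\cJ\to\cI$. Independence of the columns gives
\begin{align*}
 \E\frac{(\det V_{\cI\cJ})^2}{\prod_{j=1}^N(1+s\|v_j\|^2)}
 &=a^{N-k}\sum_{\pi,\pi'}\sgn(\pi'\pi^{-1})\prod_{j\in\cJ}M_{\pi(j)\pi'(j)}\\
 &=a^{N-k}\,k!\,\det M_{\cI\cI}.
\end{align*}
There are $\binom Nk$ choices of $\cJ$, and for $0\le k\le N$,
\[
 \binom Nk\,k!\,a^{N-k}=\frac{N!}{N^N}\,\frac{(aN)^{N-k}}{(N-k)!}\,N^k
 \le\frac{N!}{N^N}\,e^{aN}N^k.
\]
The principal minors of $M$ are nonnegative. Summing over all $\cI$, we bound the
left side of \eqref{eq:det} by
\[
 \frac{N!}{N^N}\,e^{aN}\det(I+NM)
 =\frac{N!\,e^N}{N^N}\prod_{i=1}^q(1+m_i)e^{-sm_i},
\]
where $m_i\ge0$ are the eigenvalues of $NM$. Each factor of the product equals
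$e^{\phi(s)-\phi(s+sm_i)}\le e^{\phi(s)}$. The prefactor is at most $e\sqrt N$, by
Stirling's bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let $v_j'=v_j$ if $1+s\|v_j\|^2\le L$, and $v_j'=0$ otherwise. The $v_j'$ are
again i.i.d. Let $k$ count the indices of the second kind, and put
$S'=\sum_jv_j'(v_j')^\T$. Since $S-S'$ has rank at most $k$, the decreasingly
ordered eigenvalues satisfy $\lambda_{i+k}(S)\le\lambda_i(S')$ for $i+k\le q$. Bound
$h_L$ by $\log L$ at the first $\min(k,q)$ eigenvalues of $S$, and by
$\log(1+\lambda)$ at the others. This gives the first of the two relations
\begin{align*}
 \Tr h_L(S)&\le k\log L+\log\det(I+S'),\\
 \sum_jg_L(\|v_j\|^2)&=k\log L+\sum_j\log(1+s\|v_j'\|^2).
\end{align*}
The second is the definition of $g_L$. Subtract, so that $k\log L$ cancels. Then
take expectations, and apply Jensen's inequality and Lemma~\ref{lem:det} to the
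$v_j'$.
\end{proof}

\subsection{The radial law attains the bound}

From now on $\mu=\mu_{d,\nu}$, and the parameter in $g_L$ is
\[
 s=s_1=\int\frac{\mu(\dd\lambda)}{1+\lambda}>0.
\]

\begin{lemma}\label{lem:attain}
There are numbers $\eps_L$, tending to zero as $L\to\infty$, such that
\[
 \int h_L\dd\mu\ge\frac1d\,\E g_L(dR)+\phi(s)-\eps_L.
\]
\end{lemma}

\begin{proof}
Let $U=1+dsR$. We claim that, for $L\ge1$,
\begin{equation}\label{eq:shannon}
 \int h_L\dd\mu=\phi(s)-\phi(Ls_L)+\frac1d\,\E\log\frac U{1+ds_LR}.
\end{equation}
Both sides vanish at $L=1$. The integrands and their $L$-derivatives are bounded,
locally uniformly in $L$, so we may differentiate under the integrals. The left side
has derivative $1/L-s_L$. With $\dot s_L=\mathrm ds_L/\mathrm dL$, the right side
has derivative
\[
 \frac{1-Ls_L}{Ls_L}\,(s_L+L\dot s_L)
 -\frac{\dot s_L}{s_L}\cdot\frac1d\,\E\psi(ds_LR)=\frac{1-Ls_L}L,
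\]
by \eqref{eq:fixed}. This proves \eqref{eq:shannon}.

Since $s_L\le1/L$, we have $1+ds_LR\le1+U/(sL)$. As $g_L(dR)=\log\min(U,L)$,
\[
 g_L(dR)-\log\frac U{1+ds_LR}
 \le\log\Bigl(\frac{\min(U,L)}U+\frac{\min(U,L)}{sL}\Bigr)
 \le\frac{\min(U/L,1)}s.
\]
The inequality of the lemma thus holds with
\[
 \eps_L=\phi(Ls_L)+\frac1{ds}\,\E\min(U/L,1).
\]
By bounded convergence, $Ls_L\to1$ and the last expectation tends to zero.
Hence $\eps_L\to0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
Fix $L$, and let $P_p$ attain the minimum in $\Delta_p(L)$. This is a deterministic
sequence of rank $q$. Proposition~\ref{prop:bound}, applied to the columns in
\eqref{eq:SP}, reads
\[
 \frac1q\,\E\Tr h_L(S_{P_p})
 \le\frac1{d_n}\bigl\{\E g_L(d_nR_p)-\Delta_p(L)\bigr\}+\phi(s)+o(1).
\]
The tests $h_L$ and $g_L$ are bounded and continuous. So the left side tends to
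$\int h_L\dd\mu$ by (ii), and $\E g_L(d_nR_p)\to\E g_L(dR)$.
Lemma~\ref{lem:attain} now gives
\[
 \limsup_n\Delta_p(L)\le d\,\eps_L.
\]
The constants $\kappa_n$ of Lemma~\ref{lem:rigidity} tend to a limit $\kappa>0$ that
does not depend on $L$. That lemma and the Portmanteau theorem yield
\[
 \kappa^2\limsup_n\W_p\le2d\,\eps_L+\Pp(1+dsR\ge L).
\]
Letting $L\to\infty$ shows that $\W_p\to0$. Lemma~\ref{lem:uniform} gives (RQC),
and its part (b) gives the last assertion of the theorem.
\end{proof}

\section{Relation to earlier results}\label{sec:related}

\emph{The original proof.}
Three ideas are taken from \cite{Xie}: testing the spectrum with a logarithm,
deleting long columns by interlacing, and recovering all quadratic forms from two
opposite points in the convex hull of the rank-$q$ projections. Capped logarithms
also occur there, in the finite-sample inverse of Section~7. The difference lies in
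the passage from spectra to energies, which takes Lemmas~6.1--6.5 of \cite{Xie}.
Lemma~\ref{lem:det} replaces column-law concavity, angular symmetrization and the
limit theory of the spherical log-determinant. The common threshold in $h_L$ and
$g_L$, with the scalar Lemma~\ref{lem:attain}, replaces the Gaussian trimming
comparison. Because $g_L$ is concave on all of $[0,\infty)$, no complementary Haar
projections or joint subsequential limits of energies are needed. Our converse is
also independent of the sufficient direction.

\emph{Yaskov-type theorems.}
For isotropic vectors and $\nu=\delta_1$, the characterization by projections of all
proportional ranks is in \cite{YaskovNS}. That work already reduces matrices to
projections, and deduces concentration from a vanishing Jensen gap.
Section~\ref{sec:sufficient} adapts the resolvent proof of \cite{YaskovShort} to a
random radius and a real spectral parameter. As noted in \cite{Xie}, sufficiency can
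also be derived from the universality theorem of \cite{YaskovUniv}.

\emph{Expected determinants.}
The formula for the mean squared minor of a matrix with i.i.d.\ columns is
classical; see van der Vaart \cite{vdV}. The estimate of $\binom Nk k!\,a^{N-k}$ in
Lemma~\ref{lem:det} amounts to a comparison with a Poisson sample size. For such
samples expectation commutes with the determinant, as shown by Derezi\'nski, Liang
and Mahoney \cite{DLM}. Expected determinants have been used to control
log-determinants of matrices with i.i.d.\ entries, for example in \cite{CGE}. The
step added here is the discount $1+s\|v_j\|^2$. It removes all moment assumptions
and keeps the bound sharp when the radius fluctuates.

\emph{Logarithmic transforms.}
Identity \eqref{eq:shannon} is the difference, at two parameter values, of the
Shannon-transform formula for the weighted MP law; see Shamai and Verd\'u \cite{SV}
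and \cite[Lemma~6.3]{Xie}. The two values may be infinite, which is why we verified
the formula for their difference directly.

\end{document}
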